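# Almost sure global solutions from the Liouville equation: a direct proof by Euler polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari, Farhat and Sohinger proved that a probability solution of the Liouville equation for an integrable Borel vector field on a separable dual Banach space yields global solutions of the associated ODE for almost every initial datum. Their proof, like the other known routes to this theorem, first establishes a superposition principle, which produces a probability measure on paths. We give a short proof that uses no measure on paths. We assign a cost to Euler polygons and use the smoothed least cost as a test function in the Liouville equation. This shows that almost every point is the origin of increasingly accurate polygons of bounded cost. A subsequence of these polygons converges to a global solution. The proof works in every separable Banach space.

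## 1. The theorem

Let $B$ be a real separable Banach space, and let $e_1,e_2,\ldots\in B^*$ separate the points of $B$. (A finite sequence is padded with zeros.) A *test function* is a function
$$F(x)=\psi(e_1(x),\dots,e_n(x)),\qquad n\ge 1,\quad \psi\in C_c^\infty(\mathbb R^n).$$

Let $I$ be either $\mathbb R$, with any $t_0\in\mathbb R$, or a closed half-line with endpoint $t_0$. Let $v:I\times B\to B$ be Borel. A *global solution from $x$* is a continuous curve $\gamma:I\to B$ such that $v(\cdot,\gamma(\cdot))$ is locally Bochner integrable and
$$\gamma(t)=x+\int_{t_0}^t v(s,\gamma(s))\,ds\qquad\text{for all }t\in I.$$

**Theorem 1.** *Let $(\mu_t)_{t\in I}$ be a narrowly continuous curve of Borel probability measures on $B$. Suppose that*
$$t\mapsto\int_B\|v(t,x)\|\,\mu_t(dx)\quad\text{belongs to }L^1_{\rm loc}(I),\tag{1}$$
*and that, for every test function $F$,*
$$\frac{d}{dt}\int_B F\,d\mu_t=\int_B DF(x)\,v(t,x)\,\mu_t(dx)\tag{2}$$
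*in the sense of distributions on the interior of $I$. Then there is an $F_\sigma$ set $G\subset B$ with $\mu_{t_0}(G)=1$ such that there is a global solution from every $x\in G$.*

This contains the main theorem of Ammari, Farhat and Sohinger [1, Theorem 1.7]. There $B=E^*$ is a separable dual space, and the $e_k$ belong to a biorthogonal system and span a dense subspace of $E$. In particular, they separate the points of $B$. The set $G$ in [1] is required only to be universally measurable, which every $F_\sigma$ set is.

## 2. Previous work and what is new

### Known proofs

The *superposition principle* says that a solution of (1)–(2) is the family of time marginals of a probability measure concentrated on solutions of the ODE. Almost sure existence follows from it.

In $\mathbb R^d$, on bounded time intervals, the principle is due to Ambrosio, Gigli and Savaré [2, Theorem 8.2.1], following ideas of Young [3] and Smirnov [4]. See Maniglia [5] for merely integrable fields. Bernard [6] gave another finite-dimensional proof, by convex duality in a space of Young measures.

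The principle was extended to $\mathbb R^\infty$ by Ambrosio and Trevisan [7, Theorem 7.1], to a Hilbert space setting by Ammari and Liard [8], and to separable Banach spaces by Ambrosio, Fornasier, Morandotti and Savaré [9, Theorem 5.2]. The last version is the one invoked in recent work such as [10]. Stepanov and Trevisan [11] derived a metric space version from the decomposition of normal currents. The proof in [1] establishes the principle on unbounded time intervals and then applies the measurable projection theorem.

The shortest previous route to Theorem 1 that I know is to embed $B$ in $\mathbb R^\infty$, apply [7] on consecutive time intervals, glue the resulting path measures, and project onto initial data. This route also dispenses with a predual and can give an $F_\sigma$ set. Its difficulty lies in [7] and in the finite-dimensional principle on which [7] rests.

### What is new

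The contribution of this paper is the proof, which bypasses the superposition principle, even in finite dimensions. The table compares it with the routes through [1] or [7], written out in full.

| Task | Through superposition | Here |
|---|---|---|
| Approximate solutions | Project and disintegrate, mollify the field and the measures, apply Cauchy–Lipschitz | Euler polygons |
| Use of the Liouville equation | Non-explosion and representation theorem for the regularized continuity equation | Insert a test function |
| Compactness | Tightness on path space and Prokhorov's theorem, twice | Arzelà–Ascoli for one sequence of curves |
| Identifying the limit | Approximation by continuous fields, at each of the two limits | Lusin and Vitali, once |
| Good initial data | Projection of a measurable set of paths | The set where a sequence of continuous functions is bounded |

The main device is to let a polygon sample the field at freely chosen points, and to charge it for the distance between the sample point and its actual position. Moving the initial point then just translates the polygon. Hence the least cost is Lipschitz in the initial point, however rough the field is. If the distance is measured in finitely many coordinates, the least cost is also cylindrical. A second charge, built from Lusin's theorem, supplies both the compactness and the passage to the limit.

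Several ingredients are borrowed. Using a smoothed value function as a test function is the key step of Bernard's proof [6], which follows Young [3]. Related ideas appear in convex duality for optimal control [12] and in Krylov's "shaking of the coefficients" [13]. Identity (3) below is the usual equation for discounted occupation measures [14]. Time changes like the one in Section 4 are standard [2, Lemma 8.1.3].

### Tools

Besides elementary integration theory, we use four textbook theorems. Here $X$ is a separable Banach space.

* **Lusin.** If $V:X\to X$ is Borel and $\lambda$ is a finite Borel measure on $X$, there are compact sets $K$ with $V|_K$ continuous and $\lambda(X\setminus K)$ arbitrarily small.
* **Arzelà–Ascoli.** An equicontinuous sequence of curves $[0,\infty)\to X$, whose values at each time form a totally bounded set, has a locally uniformly convergent subsequence.
* **Vitali.** If a uniformly integrable sequence in $L^1([0,T];X)$ converges in measure, then its limit is integrable and the convergence holds in $L^1$.
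* **Weierstrass.** On a compact cube in $\mathbb R^n$, polynomials are dense in $C^1$.

## 3. The main argument

We first treat an autonomous equation. Let $X$ be a real separable Banach space, let $\ell_1,\ell_2,\ldots\in X^*$ separate points, and put $\pi_n=(\ell_1,\dots,\ell_n):X\to\mathbb R^n$. We give $\mathbb R^n$ the Euclidean norm, and write $C_b^1(\mathbb R^n)$ for the bounded $C^1$ functions with bounded gradient.

**Proposition 2.** *Let $V:X\to X$ be Borel, and let $m,\nu$ be Borel probability measures on $X$ with $\int\|V\|\,dm<\infty$. Suppose that, for all $n$ and all $\varphi\in C_b^1(\mathbb R^n)$,*
$$\int_X\varphi(\pi_nz)\,\nu(dz)=\int_X\big[\varphi(\pi_nz)-\nabla\varphi(\pi_nz)\cdot\pi_nV(z)\big]\,m(dz).\tag{3}$$
*Then there is an $F_\sigma$ set $Z\subset X$ with $\nu(Z)=1$ such that $\dot\Gamma=V(\Gamma)$ has a global solution on $[0,\infty)$ from every $z\in Z$.*

**Proof.**

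### Step 1. The cost of a polygon

Apply Lusin's theorem to the finite measure $(1+\|V\|)\,m$. We obtain compact sets $K_j$, $j\ge1$, such that $V|_{K_j}$ is continuous and
$$\int_{X\setminus K_j}(1+\|V\|)\,dm\le 2^{-j}.$$
Replacing $K_j$ by $K_1\cup\dots\cup K_j$ preserves these properties, so we may assume that the $K_j$ increase. Define $g:X\to[0,\infty]$ by
$$g=(1+\|V\|)\sum_{j\ge1}\mathbf 1_{X\setminus K_j}.$$
Then $g$ vanishes on the nonempty set $K_1$, and
$$\int g\,dm\le1,\qquad\qquad g\ge j\,(1+\|V\|)\quad\text{on }X\setminus K_j.\tag{4}$$

A *step function* is a map $y:[0,\infty)\to X$ that is constant on each of finitely many intervals partitioning $[0,\infty)$. For such $y$, put
$$D_y(s)=y(s)-\int_0^sV(y(r))\,dr.$$
Thus $z-D_y(s)$ is the difference between the polygon $z+\int_0^sV(y(r))\,dr$ and its sample point $y(s)$. For $p\in\mathbb R^n$, define
$$u_n(p)=\inf_y\int_0^\infty e^{-s}\Big[g(y(s))+n\min\big\{1,\,|p-\pi_nD_y(s)|\big\}\Big]\,ds,\tag{5}$$
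where the infimum is over all step functions.

Taking $y$ constant in $K_1$ shows that $0\le u_n\le n$. As an infimum of $n$-Lipschitz functions, $u_n$ is $n$-Lipschitz. It is also clear from (5) that $u_n(\pi_nz)$ is nondecreasing in $n$ for each $z\in X$.

### Step 2. The least cost is bounded almost everywhere

We claim that
$$\int_X u_n(\pi_nz)\,\nu(dz)\le1\qquad\text{for every }n.\tag{6}$$

Fix $n$ and a point $z$ with $g(z)<\infty$. Write $p=\pi_nz$ and $b=\pi_nV(z)$. Given $h>0$ and a step function $y$, let $\tilde y(s)=z$ for $s<h$ and $\tilde y(s)=y(s-h)$ for $s\ge h$. Then
$$\pi_nD_{\tilde y}(s)=\begin{cases}p-sb,&s<h,\\ \pi_nD_y(s-h)-hb,&s\ge h.\end{cases}$$
For $q\in\mathbb R^n$, use $\tilde y$ as a competitor for $u_n(p+q)$. Splitting the integral at $h$ and taking the infimum over $y$ gives
$$u_n(p+q)\le h\big(g(z)+n|q|+nh|b|\big)+e^{-h}u_n(p+hb+q).\tag{7}$$

Let $\kappa$ be a smooth probability density on $\mathbb R^n$ supported in $\{|q|\le\varepsilon\}$, and set $\varphi=\int u_n(\cdot+q)\,\kappa(q)\,dq$. This function does not depend on $z$. It belongs to $C^1_b(\mathbb R^n)$ and satisfies $|\varphi-u_n|\le n\varepsilon$. Averaging (7) against $\kappa$ yields
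$$\frac{\varphi(p)-e^{-h}\varphi(p+hb)}{h}\le g(z)+n\varepsilon+nh|b|.$$
Letting $h\downarrow0$, we obtain
$$\varphi(\pi_nz)-\nabla\varphi(\pi_nz)\cdot\pi_nV(z)\le g(z)+n\varepsilon .$$
This also holds trivially when $g(z)=\infty$. Integrate it against $m$. By (3) and (4),
$$\int u_n\circ\pi_n\,d\nu\le\int\varphi\circ\pi_n\,d\nu+n\varepsilon\le1+2n\varepsilon .$$
Letting $\varepsilon\downarrow0$ proves (6).

By (6) and monotone convergence, the set
$$Z=\Big\{z\in X:\ \sup_nu_n(\pi_nz)<\infty\Big\}$$
has full $\nu$-measure. It is $F_\sigma$ because each $u_n\circ\pi_n$ is continuous.

### Step 3. Polygons of bounded cost have a convergent subsequence

Fix $z\in Z$ and $C>\sup_nu_n(\pi_nz)$. By (5), there are step functions $y_n$ whose polygons
$$\Gamma_n(s)=z+\int_0^sV(y_n(r))\,dr\tag{8}$$
satisfy
$$\int_0^\infty e^{-s}g(y_n(s))\,ds\le C,\qquad \int_0^\infty e^{-s}\min\big\{1,|\pi_n(\Gamma_n(s)-y_n(s))|\big\}\,ds\le\frac Cn.\tag{9}$$

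Fix $T>0$ and let $A_{n,j}=\{s\in[0,T]:y_n(s)\notin K_j\}$. By (4) and (9),
$$\int_{A_{n,j}}\big(1+\|V(y_n(s))\|\big)\,ds\le\frac{Ce^T}{j}\qquad\text{for all }n,j.\tag{10}$$
This estimate has two consequences.

First, for every measurable $A\subset[0,T]$, of Lebesgue measure $|A|$,
$$\int_A\|V(y_n(s))\|\,ds\le|A|\max_{K_j}\|V\|+\frac{Ce^T}{j}.$$
Since $j$ is arbitrary, the functions $V\circ y_n$ are uniformly integrable on $[0,T]$. Hence the $\Gamma_n$ are equicontinuous there.

Second, for $s\le T$, the point $\Gamma_n(s)$ is within distance $Ce^T/j$ of the set
$$z+T\operatorname{conv}\big(V(K_j)\cup\{0\}\big).$$
This set is totally bounded, being the convex hull of a compact set. Since $j$ is arbitrary, $\{\Gamma_n(s):n\ge1\}$ is totally bounded.

Both statements hold for every $T$. By Arzelà–Ascoli, we may pass to a subsequence along which $\Gamma_n$ converges locally uniformly, in norm, to a continuous curve $\Gamma:[0,\infty)\to X$.

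### Step 4. The limit is a solution

By the second inequality in (9), we may pass to a further subsequence along which $|\pi_n(\Gamma_n(s)-y_n(s))|\to0$ for almost every $s$. Fix such an $s$. Then $\ell_k(y_n(s))\to\ell_k(\Gamma(s))$ for every $k$. We claim that, for every $j$,
$$\mathbf 1_{K_j}(y_n(s))\,\big\|V(y_n(s))-V(\Gamma(s))\big\|\longrightarrow0.\tag{11}$$
Indeed, any subsequence of $(y_n(s))$ that lies in $K_j$ has a further subsequence converging in norm to a point of $K_j$. That point is $\Gamma(s)$, because the $\ell_k$ separate points. The continuity of $V|_{K_j}$ now gives (11).

By (10), $|A_{n,j}|\le Ce^T/j$. Together with (11), this gives, for every $\delta>0$ and every $j$,
$$\limsup_n\big|\{s\in[0,T]:\|V(y_n(s))-V(\Gamma(s))\|>\delta\}\big|\le\frac{Ce^T}{j}.$$
So $V\circ y_n\to V\circ\Gamma$ in measure on $[0,T]$. By Step 3 and Vitali's theorem, $V\circ\Gamma$ is integrable on $[0,T]$ and the convergence holds in $L^1([0,T];X)$. Since $T$ is arbitrary, passing to the limit in (8) gives
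$$\Gamma(s)=z+\int_0^sV(\Gamma(r))\,dr\qquad\text{for all }s\ge0.\qquad\blacksquare$$

## 4. Proof of Theorem 1

We add time as a coordinate, slow the clock so that the field becomes integrable, and apply Proposition 2.

It suffices to treat $I=[0,\infty)$ and $t_0=0$. Indeed, the forward and backward data $\big(\pm v(t_0\pm t,\cdot),\ \mu_{t_0\pm t}\big)_{t\ge0}$ satisfy the same hypotheses whenever they are defined. If $I=\mathbb R$, we intersect the two resulting $F_\sigma$ sets and join the two solutions at $t_0$.

### The autonomous data

By narrow continuity and the monotone class theorem, $t\mapsto\int w(t,x)\,\mu_t(dx)$ is Borel for every Borel $w\ge0$. Put
$$a(t)=1+\int_B\|v(t,x)\|\,\mu_t(dx),\qquad \sigma(t)=\int_0^ta(r)\,dr,$$
where $a$ is redefined to be $1$ on the null set of times at which it is infinite. By (1), $\sigma$ is a locally absolutely continuous increasing bijection of $[0,\infty)$. For $t<0$, set $a(t)=1$ and $v(t,\cdot)=0$.

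Let $X=\mathbb R\times B$, with norm $|t|+\|x\|$ and coordinates $\ell_1(t,x)=t$ and $\ell_{k+1}(t,x)=e_k(x)$. Define
$$V(t,x)=\frac{(1,v(t,x))}{a(t)},\qquad m(dt,dx)=\mathbf 1_{\{t\ge0\}}\,a(t)e^{-\sigma(t)}\mu_t(dx)\,dt,\qquad\nu=\delta_0\otimes\mu_0 .$$
Both $m(X)$ and $\int\|V\|\,dm$ equal $\int_0^\infty ae^{-\sigma}\,dt=1$.

### Verification of (3)

First let $\varphi(t,p)=\chi(t)\psi(p)$, with $\chi\in C_c^\infty(\mathbb R)$ and $\psi\in C_c^\infty(\mathbb R^n)$. Let $F$ be the test function defined by $\psi$, and put $f(t)=\int F\,d\mu_t$. The function $f$ is continuous. By (1) and (2), it is absolutely continuous on each $[0,T]$, with derivative given by (2). Therefore
$$\chi(0)f(0)=-\int_0^\infty\big(e^{-\sigma}\chi f\big)'\,dt=\int_0^\infty\Big[\chi f-\frac{\chi'f+\chi f'}{a}\Big]\,ae^{-\sigma}\,dt .$$
This is exactly (3) for $\varphi$.

Now let $\varphi\in C_b^1(\mathbb R^{n+1})$. This includes functions of $t$ alone. Choose $\theta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\theta_R(t,p)=\theta(t/R)\prod_{i=1}^n\theta(p_i/R)$. For every polynomial $Q$, the function $\theta_RQ$ is a finite sum of products of the kind just treated, so it satisfies (3). By Weierstrass's theorem and $\|V\|\in L^1(m)$, so does $\theta_R\varphi$. Letting $R\to\infty$, dominated convergence gives (3) for $\varphi$.

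### Return to the original time

Let $Z$ be the set given by Proposition 2, and put $G=\{x\in B:(0,x)\in Z\}$. Then $G$ is $F_\sigma$ and $\mu_0(G)=1$. For $x\in G$, there is a global solution $\Gamma=(\tau,\xi)$ from $(0,x)$:
$$\tau(s)=\int_0^s\frac{dr}{a(\tau(r))},\qquad \xi(s)=x+\int_0^s\frac{v(\tau(r),\xi(r))}{a(\tau(r))}\,dr .$$

The first equation shows that $\tau$ is continuous and strictly increasing. It also shows that $\tau$ carries the measure $dr/a(\tau(r))$ to Lebesgue measure on its range, since the two agree on intervals. Thus
$$\int_0^{\tau(s)}w(t)\,dt=\int_0^s\frac{w(\tau(r))}{a(\tau(r))}\,dr\tag{12}$$
for every Borel $w$ that is nonnegative or locally Bochner integrable. Taking $w=a$ gives $\sigma(\tau(s))=s$. Hence $\tau=\sigma^{-1}$, which maps onto $[0,\infty)$.

Define the continuous curve $\gamma=\xi\circ\sigma$, so that $\gamma\circ\tau=\xi$. Taking $w(t)=\|v(t,\gamma(t))\|$ in (12) shows that $v(\cdot,\gamma(\cdot))$ is locally integrable. Taking $w(t)=v(t,\gamma(t))$ then gives
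$$\gamma(t)=x+\int_0^tv(r,\gamma(r))\,dr\qquad\text{for all }t\ge0 .$$
This proves Theorem 1. $\blacksquare$

**Remark.** Narrow continuity was used only for the Borel measurability of $t\mapsto\mu_t(A)$, for Borel sets $A$, and for the continuity of $t\mapsto\int F\,d\mu_t$, for test functions $F$. The proof therefore also covers the variant in [1, Remark 1.8], where $B=E^*$ and $(\mu_t)$ is narrowly continuous only for the weaker norm $\|x\|_*=\sum_k2^{-k}|e_k(x)|/\|e_k\|$. Indeed, test functions are bounded and $\|\cdot\|_*$-continuous. The two norms also have the same Borel sets, because $B$ is separable and its closed balls are $\|\cdot\|_*$-closed.
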